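\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Integrable Motion of a Charged Particle]{The Integrable Cases of the Motion of a Charged Particle in a Planar Magnetic Field with a Neutral Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all real analytic magnetic fields in the plane that have a simple zero and admit an analytic first integral independent of the energy. The integral is not assumed to be polynomial in the velocity. Besides the symmetric fields, there is one family with a quadratic integral and one isolated field with a transcendental integral. When the field vanishes along a closed curve we obtain an analogue of Birkhoff's conjecture on billiards. If the motion at unit speed is analytically integrable for a sequence of charges tending to infinity, then the field is radial or, up to scaling, equal to $\cosh q_1-\beta\cos q_2$.
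\end{abstract}
\maketitle

\section{Introduction}

A particle of charge $e$, position $q=(q_1,q_2)$ and velocity $(v_1,v_2)$ moves in a planar magnetic field $B$ according to
\begin{equation}\label{motion}
\dot v_1=-eB(q)v_2,\qquad \dot v_2=eB(q)v_1 .
\end{equation}
The speed is constant, and raising the charge is equivalent to lowering the speed. For large charge, Castilho \cite{Ca} used Moser's twist theorem to trap the particle forever near a non-degenerate level curve of a positive field; see also Asselle and Benedetti \cite{AB}. The argument rests on an approximate integral. If $B$ has a continuous symmetry, there is an exact one. It is natural to ask which other fields have an exact integral.

Most work on this question fixes the degree of the integral in the velocity. Quadratic integrals were studied by Dorizzi, Grammaticos, Ramani and Winternitz \cite{DGRW} and by Ferapontov and Fordy \cite{FF}. On the torus, a quadratic integral on all energy levels forces a symmetry (Agapov, Bialy and Mironov \cite{ABM}, Taimanov \cite{Ta}), and higher degrees were treated by Agapov and Valyuzhenich \cite{AV}. See \cite{BMMT} for open problems. Without the polynomial assumption the question resembles Birkhoff's conjecture that an integrable convex billiard is an ellipse (see \cite{KS,BM}).

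We answer it for every analytic field with a \emph{simple zero}, that is, a point where $B=0$ and $\nabla B\ne0$. The curve $L_0=\{B=0\}$ through such a point is called the \emph{neutral line}.

\begin{Theorem}\label{global}
Let $B$ be real analytic on a tubular neighborhood $U\subset\mathbb R^2$ of a simple closed curve $L_0$ of simple zeros. The following are equivalent.
\begin{enumerate}
\item[(a)] For a sequence of charges $e\to\infty$, the unit speed motion has a non-constant real analytic first integral on $U\times S^1$.
\item[(b)] The same holds for every charge.
\item[(c)] After a rigid motion, $B$ is rotationally symmetric or
$$B=c\,(\cosh\omega q_1-\beta\cos\omega q_2),\qquad c\neq0,\quad \omega>0,\quad \beta>1 .$$
\end{enumerate}
\end{Theorem}

In (a) the integrals for different charges need not be related in any way. The neutral lines in (c) are the circles and the Angenent ovals, known from the curve shortening flow \cite{An}. The ovals play the role of the ellipses in Birkhoff's conjecture.

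\begin{Theorem}\label{local}
Let $B$ be real analytic near a simple zero $q^0$, and fix $e\ne0$. System \eqref{motion} has an analytic first integral near $(q^0,0)\in\mathbb R^4$ that is not a function of the speed if and only if, up to a similarity of the plane and a constant factor, $B$ is near $q^0$ one of the following fields.
\begin{enumerate}
\item[(I)] A field invariant under a one-parameter group of rotations or translations.
\item[(II)] $B=B_1(q_1)+B_2(q_2)$, where $B_1''=\omega^2B_1$ and $B_2''=-\omega^2B_2$, with $\omega>0$.
\item[(III)] $B=1-1/S$, in the local coordinates $(s,S)$, $S>0$, given by
$$q_1=2s-2\arctan s-sS,\qquad q_2=S-\log(1+s^2).$$
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{torus}
Let $B$ be a real analytic function on a flat torus which takes $0$ as a regular value and is not a function of one linear coordinate. For every sufficiently large charge, the unit speed motion has no non-constant analytic first integral.
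\end{Corollary}

Family (II) has a quadratic integral. It is the case of zero potential among the Cartesian systems of \cite{DGRW}. Field (III) has, for $e=1$, the integral
\begin{equation}\label{sporadic}
G=\exp(v_1+q_2)\,\bigl[v_1+sv_2+(1+s^2)(S/2-1)\bigr].
\end{equation}
Integrals transcendental in the momenta go back to Hietarinta \cite{Hi}, but we have not seen this one in the literature. We make no claim about fields without a simple zero or about curved surfaces.

The proof starts from the integrable field $B=y$, which models the motion near the neutral line (cf.\ Montgomery \cite{Mo}). Correcting its integral order by order produces a sequence of obstructions. A Melnikov argument shows that under either hypothesis those of order at most seven vanish. This forces the curvature $\kappa$ of $L_0$ to satisfy $\kappa'^2=$ a quartic polynomial in $\kappa$. An expansion at $\kappa=\infty$ shows that only the quartics of (II) and (III) occur. Finally, the neutral line determines the field.

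Section 2 introduces the obstructions and Section 3 treats the fields (II) and (III). Section 4 determines the neutral line, and Section 5 proves the theorems. Two longer proofs are deferred to Section 6.

\section{The Magnetic Problem near a Neutral Line}

By rescaling the velocity we take $e=1$ and let the speed vary. Let $(x,y)$ be positively oriented Fermi coordinates along $L_0$, so that the metric is $(1+\kappa(x)y)^2dx^2+dy^2$ and $B=b(x)y+O(y^2)$. We choose them so that $b>0$. Let $(u,v)$ be the orthonormal components of the velocity and $J=u\partial_v-v\partial_u$. The motion is generated by
$$X=\frac{u}{1+\kappa y}\,\partial_x+v\,\partial_y+\Bigl(B+\frac{\kappa u}{1+\kappa y}\Bigr)J .$$
The momentum conjugate to $x$ satisfies
\begin{equation}\label{momentum}
p=(1+\kappa y)u+\int_0^y(1+\kappa y)B\,dy,\qquad Xp=\frac{u\,\partial_xp}{1+\kappa y}.
\end{equation}
Give $x,y,u,v$ the \emph{weights} $0,1,2,2$. The leading part of $X$ is $X_0=v\partial_y+byJ$, which raises weight by one. It annihilates $x$ and
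$$H=u^2+v^2,\qquad P=u+\tfrac12by^2 .$$
Polynomials below are in $y,u,v$, with coefficients analytic in $x$. A polynomial in the image of $X_0$ is called \emph{exact}.

\begin{Lemma}\label{algebra}
The kernel of $X_0$ consists of the polynomials in $P,H$. A polynomial $W$ of weight $n+4$ that vanishes for $u=v=0$ can be written uniquely as
\begin{equation}\label{reduce}
W=(\text{exact})+u\,\varphi(x,P,H)+y^\iota H\,\Omega(x,P,H),
\end{equation}
where $\iota\in\{0,1\}$ has the parity of $n$. Polynomials odd in $v$ are exact.
\end{Lemma}

\begin{proof}
Every polynomial is uniquely $W_0+vW_1$, with $W_0,W_1$ polynomials in $y,P,H$. We have
$$X_0(W_0+vW_1)=v\,\partial_yW_0+(H-u^2)\,\partial_yW_1+byu\,W_1 .$$
If $W_1\neq0$, the part even in $v$ has degree $\deg_yW_1+3$ in $y$. This gives the kernel, the uniqueness and the last assertion. For existence, note that the even part of $W$ is $y^\iota$ times a polynomial in $u,P,H$ lying in the ideal $(u,H)$. Its degree in $u$ is lowered by
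\begin{align*}
X_0(vu^j)&=by\bigl((j+1)u^{j+1}-jHu^{j-1}\bigr),\\
X_0(yvu^j)&=(H-u^2)u^j+2(P-u)\bigl((j+1)u^{j+1}-jHu^{j-1}\bigr).\qedhere
\end{align*}
\end{proof}

\begin{Definition}
An \emph{approximate integral of order} $n\geq0$ over an interval of $L_0$ is an analytic function $F=P+(\text{higher weight})$ such that $XF$ has weight at least $n+4$. Its \emph{error} $W$ is the part of $XF$ of weight $n+4$, and its \emph{obstruction} is the polynomial $\Omega$ in \eqref{reduce}. The field is \emph{unobstructed} if every approximate integral satisfies
$$\Omega(x,1,1)=\partial_P\Omega(x,1,1)=0 .$$
\end{Definition}

The function $P$ has order zero, with $\Omega=-b'/3b$ and $\varphi=b'P/3b$. So $b$ is constant for an unobstructed field, and after rescaling $B$ we may take $b=1$.

\begin{Lemma}\label{eight}
An unobstructed field has an approximate integral of order $8$.
\end{Lemma}

\begin{proof}
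Let $F$ have order $n\le7$. The polynomial $\Omega(x,P,1)$ is even or odd in $P$, has degree at most $3$, and has a double root at $P=1$. Hence $\Omega=0$, and $W=X_0W_*+u\varphi$ for some $W_*$. Then $F-W_*-\int\varphi\,dx$ has order $n+1$. For $n=0$ we have $\varphi=0$, so the leading term is unchanged.
\end{proof}

\begin{Proposition}\label{melnikov}
Condition \textup{(a)} of Theorem \ref{global} implies that $B$ is unobstructed. The same holds for a closed neutral line on a flat torus.
\end{Proposition}

This is proved in Section 6.

\begin{Proposition}\label{formal}
If there is an integral $G$ as in Theorem \ref{local}, then $B$ is unobstructed near $q^0$.
\end{Proposition}

\begin{proof}
After subtracting a polynomial in $H$, the leading part $\psi(x,P,H)$ of $G$, of weight $\ell$, is not a function of $H$ alone. Let $\varphi,\Omega$ belong to $P$. In weight $\ell+2$, the equation $XG=0$ and Lemma \ref{algebra} give $\psi_P\Omega=0$ and $\psi_x+\psi_P\varphi=0$. Thus $\psi_P\ne0$, $b'=0$ and $\psi_x=0$. This settles order zero.

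Let $F$ have order $n\ge1$. Write $G=\Psi(F,H)+G_j$, where $\Psi$ is a polynomial with constant coefficients and leading part $\psi$, and $G_j$ has weight at least $\ell+j$. This is possible for $j=1$. Since $XG_j=-\Psi_F\,XF$ has weight at least $\ell+n+2$, for $j\le n$ the part of $G_j$ of weight $\ell+j$ is some $\psi_j(x,P,H)$. If $j<n$, then $u\,\partial_x\psi_j$ is exact. So $\psi_j$ has constant coefficients and can be absorbed in $\Psi$. For $j=n$ we find that $u\,\partial_x\psi_n+\psi_PW$ is exact, and hence $\Omega=0$.
\end{proof}

Let $b=1$. For $P>1$, let $\langle W\rangle(P)$ be the time integral of $W$ over the closed orbit of $X_0$ in $\{H=1,\ y>0\}$ with that value of $P$. Put $I_j=\langle y^jv^2\rangle=\oint y^jv\,dy$.

\begin{Lemma}\label{periods}
The functions $I_j$ are positive and continuous up to $P=1$, and for $j\ge2$
\begin{equation}\label{Ij}
\langle uy^j\rangle=-(j-1)I_{j-2}=-I_j',\qquad \frac{I_j'(1)}{I_j(1)}=\frac{(j-1)(j+3)}{4j}.
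\end{equation}
Let $W$ be the error of an approximate integral of an unobstructed field. If $\langle W\rangle$ is continuous up to $P=1$, it vanishes there. If it is $C^1$, so does its derivative.
\end{Lemma}

\begin{proof}
The first identities follow from $X_0(y^{j-1}v)=(j-1)y^{j-2}v^2+uy^j$ and from $v^2=1-(P-y^2/2)^2$. Also $I_j(1)=2\int_0^2y^{j+1}\sqrt{1-y^2/4}\,dy$, so $I_j(1)/I_{j-2}(1)=4j/(j+3)$. Finally, \eqref{reduce} gives
$$\langle W\rangle=\varphi(x,P,1)\langle u\rangle+O\bigl((P-1)^2\log(P-1)\bigr),$$
and $\langle u\rangle$ diverges logarithmically as $P\to1$. This forces $\varphi=0$ at $P=1$ in the first case, and also $\varphi_P=0$ in the second.
\end{proof}

\section{The Non-symmetric Cases}

\begin{Lemma}\label{examples}
The fields \textup{(II)} and \textup{(III)} have analytic integrals. When $b=1$ these can be chosen with leading term $P$. Every non-constant real solution of an equation
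\begin{equation}\label{curves}
\kappa'^2=-\kappa^4+k_2\kappa^2+k_0\qquad\text{or}\qquad\kappa'^2=-\kappa^4+2k\kappa^3
\end{equation}
is locally the function $\kappa$ of a field with $b=1$ that is, up to similarity and a constant factor, of one of these types.
\end{Lemma}

\begin{proof}
For (II), equations \eqref{motion} give
$$\frac{d}{dt}(B_1'v_2-B_2'v_1)=\omega^2Bv_1v_2+eB\dot B .$$
Hence
\begin{equation}\label{quadratic}
G=B_2'v_1-B_1'v_2+\frac e2B^2-\frac{\omega^2}{2e}v_1^2
\end{equation}
is conserved. For $e=b=1$ its leading term is $P$.

Write the first equation in \eqref{curves} as $\kappa'^2=(\kappa^2-k_-)(k_+-\kappa^2)$. The right side is positive somewhere, so $k_-<k_+$ are real. Take $\omega^2=k_+-k_-$ and solutions $B_1,B_2$ with
$$\omega^2B_1'^2=\omega^4B_1^2-k_-,\qquad \omega^2B_2'^2=k_+-\omega^4B_2^2 .$$
On $L_0$ we have $|\nabla B|=1$, and the Hessian of $B$ is $\omega^2B_1$ times the identity. So $\kappa=\omega^2B_1=-\omega^2B_2$ and $\kappa'=\omega^2B_1'B_2'$. Suitable initial values give the prescribed solution.

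For (III), put $N=v_1+sv_2$. The definition of the coordinates gives $\dot s=-N/S$ and $\dot S=v_2+2s\dot s/(1+s^2)$. The exponent in \eqref{sporadic} has derivative $v_2/S$. The bracket has derivative
\begin{multline*}
B(sv_1-v_2)-\frac{Nv_2}{S}-sBN+\frac{1+s^2}{2}\,v_2\\
=-\frac{v_2}{S}\bigl[N+(1+s^2)(S/2-1)\bigr].
\end{multline*}
Thus $G$ is conserved. At zero velocity $G=(S/2-1)\exp S$, which has a non-degenerate critical point at $S=1$. Hence an affine function of $G$ has leading term $P$. The neutral line $(s-2\arctan s,\ 1-\log(1+s^2))$ has arc length $s$ and curvature $\pm2/(1+s^2)$. Its rescalings give all non-constant solutions $\kappa=2k/(1+k^2(x-x_0)^2)$ of the second equation.
\end{proof}

For (II) we have $|\nabla B|\le\omega|B|+\text{const}$. So \eqref{quadratic} keeps $B$ bounded along every trajectory, for every non-zero charge.

\section{The Curvature of the Neutral Line}

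In this section we prove the following.

\begin{Proposition}\label{jet}
Let $B$ be unobstructed, with $b=1$. Near a point where $\kappa'\ne0$ there is a field $B^0$ as in Lemma \ref{examples} with the same neutral line and $B-B^0=O(y^4)$.
\end{Proposition}

\subsection{Null coordinates}
Let $F$ have order $8$, and write $O_k$ for $O(y^k)$. Put $z=q_1+iq_2$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$, and expand $F=\sum i^{-j-k}F_{jk}\,\dot{\bar z}^j\dot z^k$. Since $XF$ has weight at least $12$,
\begin{equation}\label{Fjk}
\partial F_{j,k-1}+\bar\partial F_{j-1,k}=(j-k)BF_{jk}+O_{12-2j-2k}.
\end{equation}

We first make the lowest equations exact. Let $f=F_{00}$ and $\sigma=\sqrt{2f}=y+O_2$. Equations $(1,0)$, $(0,1)$ and $(1,1)$ say that $F_{10}\,d\bar z-F_{01}\,dz=df/B+O_9$ and $d(df/B)=O_8$. Hence $B=\tilde B(\sigma)+h(x)y^9+O_{10}$ for some $\tilde B,h$. Subtract $\frac{10}9hy^9$ from $B$ and $\frac19hy^{10}$ from $F$. This keeps \eqref{Fjk} and removes $h$. Now change $B$ by $O_{10}$ and $F_{10},F_{01}$ by $O_9$. We obtain
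$$df=B\,dt,\qquad F_{10}=\bar\partial t,\qquad F_{01}=-\partial t,$$
where $t$ vanishes on $L_0$ and $B$ is a function of $t$.

From now on $z$ and $\bar z$ are independent complex variables. Equations \eqref{Fjk} are preserved by $B\to B/c_1$, $F_{jk}\to c_2c_1^{j+k}F_{jk}$. We use this to multiply $B$ by $-2i$ and $f$ by $-4$. Then $t=-2iy+O_2$ and
$$m:=\frac1B=\frac{\mu(t)}{t},\qquad \mu=1-Kt+\mu_2t^2+\mu_3t^3+\cdots$$
with constant coefficients. Replacing $F$ by a function of $F$, we arrange $\mu_2=\mu_4=0$.

Let $\tau$ be the function of $\bar z$ that equals $x$ on $L_0$. Let $z(\tau)$ parametrize $L_0$, and put
$$T=z'(\tau),\qquad \rho=T'/T=-i\kappa .$$
In the coordinates $(\tau,t)$ write
$$\partial=-\frac RT\,\partial_t,\qquad \bar\partial=TD,\qquad D=\partial_\tau+w\,\partial_t .$$
Then $R=1$ on $L_0$, and $\partial z=1$, $\bar\partial z=0$ give
\begin{equation}\label{zw}
z=z(\tau)-T\int_0^t\frac{dt}R,\qquad w=R\Bigl(1-(\partial_\tau+\rho)\int_0^t\frac{dt}R\Bigr).
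\end{equation}

Next we find $F_{11}$. Put $\Delta=\partial\bar\partial t=-Rw_t$ and $\Gamma=\partial t\,\bar\partial t=-Rw$. Up to $O_7$ we have $2F_{20}=m\bar\partial^2t$ and $2F_{02}=m\partial^2t$. Equations $(2,1)$ and $(1,2)$ therefore give
$$2(F_{21}\,d\bar z-F_{12}\,dz)=m\bigl(2\,dF_{11}+m\,d\Delta+m'(d\Gamma-\Delta\,dt)\bigr)+O_5 .$$
By $(2,2)$ the differential of this form is $O_4$. With $\theta=(mm')'/m'$, that differential is $dm\wedge d(2F_{11}+3m\Delta+\theta\Gamma)$. So $F_{11}=\gamma_0+O_6$, where
\begin{equation}\label{gamma}
\gamma_0=\tfrac12R\,(3mw_t+\theta w)+\sum_{i=-2}^5\lambda_it^i
\end{equation}
and the $\lambda_i$ are constants. Adding to $F$ the product of $H$ and a function of $F$, we arrange $\lambda_0=\lambda_2=0$.

Starting from $\alpha_1=w$, $\beta_1=R$ and $\eta_0=\gamma_0$, define
\begin{equation}\label{rec}
\begin{aligned}
(k+1)\alpha_{k+1}&=m\,(D+k\rho)\alpha_k,\\
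(k+1)\beta_{k+1}&=m\,R\,\partial_t\beta_k,\\
(k+1)\gamma_{k+1}&=m\bigl[(D+k\rho)\gamma_k-R\,\partial_t\alpha_{k+2}\bigr],\\
(k+1)\eta_{k+1}&=m\bigl[R\,\partial_t\eta_k-(D-(k+2)\rho)\beta_{k+2}\bigr].
\end{aligned}
\end{equation}
By \eqref{Fjk}, $F_{k0}$ and $F_{0k}$ equal $T^k\alpha_k$ and $T^{-k}\beta_k$ up to $O_{11-2k}$. Likewise $F_{k+1,1}$ and $F_{1,k+1}$ equal $T^k\gamma_k$ and $T^{-k}\eta_k$ up to $O_{6-2k}$. Therefore
\begin{equation}\label{regular}
\alpha_k,\beta_k\ (k\le5)\ \text{ and }\ \gamma_k,\eta_k\ (k\le3)\ \text{ have no pole at }t=0 .
\end{equation}
Since $m\,\partial_t=\partial_f$, the conditions on the $\beta_k$ say that
$$R=1+A(\tau)(2f)+C(\tau)(2f)^2+E(\tau)(2f)^3+O_8 .$$
The remaining conditions are polynomial differential equations for $\rho,A,C,E$. They are homogeneous if $t,\partial_\tau,\rho,K,A,C,E,\mu_i,\lambda_i$ have the \emph{dimensions} $-1,1,1,1,2,4,6,i,i+2$.

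Exchanging $z$ and $\bar z$, reversing $x$, and replacing $F_{jk}$ by $(-1)^{j+k}F_{kj}$ gives a second solution of these equations, the \emph{mirror} solution. It has the same $t$, $\mu$ and $\lambda_i$, with $\rho(-\tau)$ in place of $\rho(\tau)$. Consequently, in any polynomial equation for $\rho$ derived from \eqref{regular}, the terms with an odd total number of derivatives and those with an even number vanish separately.

\subsection{A quartic equation}

\begin{Lemma}\label{quartic}
We have $\rho'^2=\Phi(\rho)$ for a monic quartic $\Phi$, and $A,C$ are polynomials in $\rho,\rho'$. The function $A$ is determined by $\rho$ and $K$ up to an additive constant.
\end{Lemma}

\begin{proof}
The function $\Gamma$ and the vector field $\frac12(\partial/t_z+\bar\partial/t_{\bar z})=\partial_t+\partial_\tau/2w$ are unchanged by the mirror symmetry. On $L_0$, the second and fourth derivatives of $\Gamma$ along this field are $\Gamma_2=-4A+\cdots$ and $\Gamma_4=-48C+\cdots$. The dots are differential polynomials in $\rho$, respectively in $\rho$ and $A$.

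As the computation below shows, the conditions on $\alpha_3$ and $\alpha_4$ contain $A'$ and $C'$ with non-zero coefficients. So they successively take the form
$$\Gamma_j'+(c_1\rho+c_2K)\Gamma_j=Q_j,\qquad j=2,4,$$
with numbers $c_1,c_2$ and a differential polynomial $Q_j$ in $\rho$ of dimension $j+1$. By the mirror equation, $\Gamma_j'$ is the odd part of $Q_j$. That part is a combination of $\rho^i\rho'$, $\rho'''$, $\rho\rho'''$ and $\rho'\rho''$, which are all total derivatives. Hence $A$ and $C$ are differential polynomials in $\rho$. They involve constants of integration of dimensions $2$ and $4$, which are shared by the mirror solution.

We now compute the terms free of constants of positive dimension. For these, $m=1/t$, $\theta=-3/t^2$ and $2f=t^2$. With $M=(A'-2\rho A)/3$ and $w_5=(C'-4\rho C-AM)/5$, formulas \eqref{zw}--\eqref{rec} give
\begin{align*}
w&=1-\rho t+At^2+Mt^3+Ct^4+w_5t^5+\cdots,\\
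2\alpha_2&=2A-\rho'+6Mt+(M'-3\rho M+4C+2A^2)t^2\\
&\qquad+(2C'-8\rho C+4AM)t^3+\cdots,\\
\gamma_0&=3Mt+(3C+\tfrac32A^2)t^2+(6w_5+3AM)t^3+\cdots.
\end{align*}
The conditions on $\alpha_3$, $\alpha_4$ and $\eta_2$ are, in this order,
\begin{gather*}
4A'=\rho''+2\rho\rho',\\
18C'+9M''+21\rho M'-3\rho'M+18AA'=0,\\
C'-9\rho C-2AA'+\tfrac32\rho A^2=0 .
\end{gather*}
The first two give $12M=\rho''-2\rho^3$ and
\begin{equation}\label{AC}
4A=\rho'+\rho^2,\qquad 288\,C=-12\rho'''+54\rho^2\rho'-28\rho\rho''+7\rho'^2+31\rho^4 .
\end{equation}
The third, multiplied by $144$, becomes
$$5(8\rho\rho'''-5\rho'\rho''-38\rho^3\rho')-3(2\rho''''-45\rho^2\rho''+42\rho^5)=0 .$$

Restore the constants and separate the odd and even parts. By homogeneity,
$$8(\rho-\rho_0)\rho'''-5\rho'\rho''=p_3(\rho)\rho',\qquad \rho''''=p_2(\rho)\rho''+p_1(\rho)\rho'^2+p_5(\rho),$$
where $\rho_0$ is a constant, $p_i$ is a polynomial of degree at most $i$, and $p_3=38\rho^3+\cdots$. Write $\rho'^2=\Phi(\rho)$ locally. The first equation reads $4(\rho-\rho_0)\Phi''-\frac52\Phi'=p_3$. So $\Phi$ is a monic quartic plus $c(\rho-\rho_0)^{13/8}$. In the second equation, only $\rho''''=\frac12\Phi\Phi'''+\frac14\Phi'\Phi''$ is quadratic in $\Phi$. It contains a non-zero multiple of $c^2(\rho-\rho_0)^{1/4}$, which nothing can cancel. Hence $c=0$.
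\end{proof}

\subsection{Expansion at infinite curvature}
Use $\rho$ as the independent variable and continue the equations analytically to large $\rho$. Passing to the mirror solution if necessary, we have $\rho'=-\rho^2+O(\rho)$. In a quantity of dimension $d$, we say that a term $\rho^{d-j}(\rho t)^k$ has \emph{depth} $j$. By \eqref{AC}, $A$ and $C$ have no terms of depth zero.

\begin{Lemma}\label{depth}
Every such solution of \eqref{regular} has $\rho'=-\rho^2+K\rho+O(1)$. Consider two solutions with the same $K$, and let the difference of their functions $\rho'$ be $r_2+r_3\rho^{-1}+r_4\rho^{-2}+\cdots$. Then their functions $A$ agree through depth $2$, and
$$r_3=0,\qquad Kr_2=0,\qquad Kr_4=0 .$$
\end{Lemma}

The proof is a linear computation, given in Section 6.

\begin{proof}[Proof of Proposition \ref{jet}]
If $K=0$, compare our solution with the solution $\rho'=-\rho^2$, $R=\mu=1$. Since $r_3=0$, the quartic $\Phi$ is even.

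Suppose $K\ne0$. Field (III) is unobstructed by Proposition \ref{formal}. So it provides a solution of \eqref{regular} with quartic $\rho^4-2K_0\rho^3$, where $K_0\ne0$. By homogeneity, a complex rescaling makes $K_0=K$. Lemma \ref{depth} then gives $r_2=r_3=r_4=0$, so $\Phi=\rho^4-2K\rho^3$.

In both cases $\kappa$ solves one of the equations \eqref{curves}, and the coefficients are real because $\kappa$ is. After a rigid motion, Lemma \ref{examples} gives a field $B^0$ with the same Fermi coordinates as $B$. It is also unobstructed. The two fields have the same $\rho$, hence the same $K$. By Lemmas \ref{quartic} and \ref{depth} they have the same $A$. Now \eqref{zw} and $B=t/(1-Kt)+O_4$ show that they agree up to $O_4$.
\end{proof}

\section{Proof of Theorems \ref{global} and \ref{local}}

\begin{Proposition}\label{classify}
An unobstructed field is of type \textup{(I)}, \textup{(II)} or \textup{(III)}, up to a similarity and a constant factor.
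\end{Proposition}

\begin{proof}
Take $b=1$. Suppose first that $\kappa$ is constant. If $B$ depends on $x$, then $\partial_xp=h(x)y^{n+2}+O_{n+3}$ for some $n$ and some $h\not\equiv0$. By \eqref{momentum}, $p$ is an approximate integral with error $huy^{n+2}$. This contradicts Lemma \ref{periods}. So $B$ is of type (I).

Now work where $\kappa'\neq0$. Let $B^0$ be given by Proposition \ref{jet}, with momentum $p^0$. The part of $\partial_xp^0$ of weight $3$ has the form $\kappa'yP+h(x)y^3$. Since $X_0(Pv)=uyP$, Lemma \ref{periods} gives $h=0$. Write the exact integral of $B^0$ as $p^0+Z$. By \eqref{momentum} and Lemma \ref{algebra}, $Z$ has weight at least $4$, and its part of weight $4$ is
$$Z_4=-\kappa'Pv+\psi(x,P,H).$$

Suppose $B\ne B^0$. Then
$$p-p^0=h_1(x)y^{n+2}+h_2(x)y^{n+3}+\cdots,\qquad h_1\not\equiv0,\quad n\ge3 .$$
For the motion in the field $B$,
$$X(p+Z)=\frac{u\,\partial_x(p-p^0)}{1+\kappa y}+(B-B^0)\,JZ .$$
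So $p+Z$ has order $n$ and error $h_1'uy^{n+2}$, and Lemma \ref{periods} gives $h_1'=0$. It therefore has order $n+1$. Up to terms odd in $v$, the error in that order is
$$W=h_2'\,uy^{n+3}-(n+2)h_1\kappa'\,y^{n+1}(Pu-v^2).$$
By \eqref{Ij},
$$\frac{\langle W\rangle}{n+2}=(h_1\kappa'-h_2')\,I_{n+1}+n\,h_1\kappa'\,P\,I_{n-1}.$$
This function and its derivative vanish at $P=1$, and $h_1\kappa'\neq0$. So $I_{n+1}$ and $PI_{n-1}$ have the same logarithmic derivative there. By \eqref{Ij} this means
$$\frac12+\frac{3}{2(n^2-1)}=1 ,$$
that is, $n=2$, a contradiction. Thus $B=B^0$, and the equality extends along the neutral line by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Necessity follows from Propositions \ref{formal} and \ref{classify}. Conversely, a field of type (I) has the integral $p$, and the other two types are covered by Lemma \ref{examples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
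The integrals $p$ and \eqref{quadratic} show that (c) implies (b), and (b) implies (a). Assume (a). Propositions \ref{melnikov} and \ref{classify} apply. The curvature of $L_0$ is periodic, which excludes (III). In type (I) the closed curve $L_0$ is a circle. In type (II), if $B_1$ vanished identically or were strictly monotone, the zero set would contain no closed curve of simple zeros. So, after a translation, $B_1=c\cosh\omega q_1$ and $B_2=-c\beta\cos\omega q_2$ with $\beta\ge0$. Simple zeros exist only for $\beta>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
If the conclusion fails, Propositions \ref{melnikov} and \ref{classify} apply to a component of the zero set, and (III) is again excluded. By analyticity the lift of $B$ is of type (I) or (II) on the whole plane. A doubly periodic field of either type depends on one linear coordinate.
\end{proof}

\section{Technical Proofs}

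\begin{proof}[Proof of Proposition \ref{melnikov}]
Charge $\delta^{-2}$ at unit speed is equivalent to unit charge at speed $\delta^2$. Put $y=\delta Y$, $(u,v)=\delta^2(\cos\vartheta,\sin\vartheta)$, and divide $X$ by $\delta$. The resulting vector field is
$$X_\delta=\frac{\delta\cos\vartheta}{1+\delta\kappa Y}\,\partial_x+\sin\vartheta\,\partial_Y+\bigl(bY+O(\delta)\bigr)\partial_\vartheta .$$
For $\delta=0$ it is $X_0$ restricted to $H=1$. For each $x$ it then has a saddle at $Y=\vartheta=0$ and a homoclinic loop $Y=2b^{-1/2}\sin(\vartheta/2)$, $0<\vartheta<2\pi$, on the level $P=1$. By Fenichel's theorem \cite{Fe}, the circle of saddles persists as a hyperbolic closed orbit $\mathcal O_\delta$, a graph over $x$. For any fixed $N$, compact pieces of its stable and unstable manifolds are $C^N$ jointly with $\delta$. We fix $N$ large. The estimates below hold with as many derivatives as we use.

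Let $\delta\to0$ along the given sequence, and let $G$ be the corresponding integral, normalized to vanish on $\mathcal O_\delta$.

\emph{Step 1: the loop persists.} The stable and unstable branches in $Y>0$ cut $\{\vartheta=\pi\}$ in two graphs over $x$. The form $p\,dx+v\,dy$ is closed on invariant surfaces, so $\oint p\,dx$ has the same value on both graphs. As $p$ is monotone in $Y$ there, the graphs meet.

By Moser's theorem \cite{Mos}, the analytic area preserving return map at $\mathcal O_\delta$ has a convergent normal form. In its coordinates $\xi_1,\xi_2$, the invariant function $G$ is a power series in $\xi_1\xi_2$. So $G$ is $(\xi_1\xi_2)^\nu$ times a unit, for some $\nu\geq1$. Near $\mathcal O_\delta$ its zero set is thus the union of the local stable and unstable manifolds. Since $G$ vanishes on the whole unstable manifold, the intersection of the two graphs is open, and they coincide.

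Let $\Sigma_\delta$ be the union of this loop surface and the local stable and unstable manifolds. It has a normal crossing along $\mathcal O_\delta$ and converges to $\Sigma_0\subset\{P=1\}$.

\emph{Step 2: a defining function.} Let $F$ be an approximate integral of order $n$ near $x_0$, with error $W$. Extend it smoothly to all $x$, keeping the leading term, and divide it by $\delta^2$. Then $F=P+O(\delta)$, and $X_\delta F=\delta^{n+1}(W+O(\delta))$ for $x$ near $x_0$. For a function $g$, let $g^\circ(x)$ be its value on $\mathcal O_\delta$. For $x$ near $x_0$,
$$X_\delta(F-F^\circ)=\delta^{n+1}\bigl(W-W^\circ\cos\vartheta+O(\delta)\bigr).$$
Restrict $F-F^\circ$ to the stable or the unstable manifold and expand it in $\delta$. A first non-zero coefficient of order at most $n$ would be annihilated by $X_0$ and vanish at the saddle, which is impossible. So the restriction to $\Sigma_\delta$ is $O(\delta^{n+1})$ near $x_0$, and it is $O(\delta)$ everywhere. Extend it to a neighborhood with the same bounds, and subtract the extension from $F-F^\circ$.

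The result $F_*$ vanishes on $\Sigma_\delta$ and converges to $P-1$. Hence it is a defining function of $\Sigma_\delta$, and $V_\delta=X_\delta F_*/F_*$ is uniformly bounded with its derivatives. Near $x_0$, a subsequence of $\delta^{-n-1}V_\delta$ converges to a function $V$ with
\begin{equation}\label{limit}
(P-1)V=W-W^\circ\cos\vartheta-X_0\chi
\end{equation}
near $\Sigma_0$, for some function $\chi$.

\emph{Step 3: a vanishing integral.} The quotient $G/F_*^\nu$ extends to a nowhere zero function on $\Sigma_\delta$. Let $g$ be the logarithm of its modulus. Then $X_\delta g=-\nu V_\delta$, and $g-g^\circ$ tends to zero at both ends of each homoclinic orbit. So along such an orbit
$$\int_{-\infty}^{\infty}\Bigl(V_\delta-V_\delta^\circ\,\frac{\dot x}{\dot x^\circ}\Bigr)dt=0 .$$
Take the orbit that crosses $\vartheta=\pi$ at $x_0$ at time zero. The integrand vanishes on $\mathcal O_\delta$, so it decays exponentially in $|t|$, uniformly in $\delta$. For $|t|\le\delta^{-1/2}$ the orbit stays near $x_0$ and the bound has the extra factor $\delta^{n+1}$. Dividing by this factor and passing to the limit gives $\mathcal M(V)=0$, where
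$$\mathcal M(g)=\int_{-\infty}^\infty(g-g^\circ\cos\vartheta)\,dt$$
is taken over the loop of $X_0$ at $x_0$.

\emph{Step 4: conclusion.} The functional $\mathcal M$ vanishes on $\cos\vartheta$ and on the image of $X_0$. It is positive on $1$ and on $Y$. Applied to \eqref{limit} and \eqref{reduce}, it gives $\Omega(x,1,1)=0$. Then \eqref{limit} becomes
$$(P-1)V=\bigl(\varphi-\varphi|_{P=1}\bigr)\cos\vartheta+Y^\iota\Omega+X_0\chi_1 .$$
So $X_0\chi_1=0$ on $\Sigma_0$, and hence $\chi_1=\chi_1^\circ+(P-1)\chi_2$. Dividing by $P-1$, we find $V=\varphi_P\cos\vartheta+Y^\iota\Omega_P+X_0\chi_2$ on the loop. Now $\mathcal M(V)=0$ gives $\Omega_P(x_0,1,1)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{depth}]
Put $\xi=\rho t$ and $N_k=(1-2\xi)\frac{d}{d\xi}+k$. For the solution $\rho'=-\rho^2$, $R=\mu=1$ we have $\alpha_1=1-\xi$, $\alpha_2=\rho^2/2$ and $\beta_1=1$. The other functions in \eqref{rec} vanish, and $D(\rho^kg(\xi))=\rho^{k+1}N_{-k}g$.

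Consider a variation of depth $j\le5$. Let it change
$$\rho'\ \text{ by }\ r\rho^{2-j},\qquad R\ \text{ by }\ \rho^{-j}(a\xi^2+c\xi^4+d\xi^6),\qquad \mu\ \text{ by }\ nt^j,$$
where $n=0$ for even $j$. Denote the changes of $\alpha_k,\beta_k$ by $\rho^{2k-2-j}g_k$, $\rho^{2k-2-j}\tilde g_k$, and those of $\gamma_k,\eta_k$ by $\rho^{2k+2-j}h_k$, $\rho^{2k+2-j}\tilde h_k$. The change of $\theta$ is $-(j^2-2j+3)nt^{j-2}$. Linearizing \eqref{zw}--\eqref{rec} gives
\begin{align*}
g_1&=a\bigl(\xi^2+\tfrac{j-4}3\xi^3\bigr)+c\bigl(\xi^4+\tfrac{j-8}5\xi^5\bigr)+d\bigl(\xi^6+\tfrac{j-12}7\xi^7\bigr)+\sigma_1,\\
h_0&=(j-4)a\xi+c\bigl(3\xi^2+\tfrac{6(j-8)}5\xi^3\bigr)+d\bigl(6\xi^4+\tfrac{9(j-12)}7\xi^5\bigr)\\
&\qquad+\tfrac{j(j-2)}2n\xi^{j-1}+\ell\xi^{j-2}+\sigma_5,\\
\tilde g_2&=a+2c\xi^2+3d\xi^4,\qquad \tilde g_3=\tfrac43c+4d\xi^2,\qquad \tilde g_4=2d,
\end{align*}
and
\begin{align*}
2\xi g_2&=N_jg_1-r\xi+n\xi^{j+1}+\sigma_2, & 3\xi g_3&=N_jg_2+r+\sigma_3,\\
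4\xi g_4&=N_{j-1}g_3+\sigma_4, & 5\xi g_5&=N_{j-2}g_4,\\
\xi h_1&=N_{j-2}h_0-g_2'+\sigma_6, & \xi\tilde h_1&=h_0'-N_{j-4}\tilde g_2+\sigma_7,\\
2\xi h_2&=N_{j-3}h_1-g_3', & 2\xi\tilde h_2&=\tilde h_1'-N_{j-7}\tilde g_3,\\
3\xi h_3&=N_{j-4}h_2-g_4', & 3\xi\tilde h_3&=\tilde h_2'-N_{j-10}\tilde g_4 .
\end{align*}
The constant $\ell$ contains the change of $\lambda_{j-2}$ and is zero for $j=2,4$. The source terms $\sigma_i$ are zero unless listed below. By \eqref{regular}, each of the last ten right sides must vanish at $\xi=0$.

The condition on $\tilde h_3$ is $\frac27(4j-69)d=0$, with or without the sources below. Thus the condition on $\eta_3$ is a first order linear equation for $E$, with a regular singularity at $\rho=\infty$. Its homogeneous solution has depth $69/4$. So $E$, like the other data, has an expansion in integer depths from $0$ through $5$, and its term of depth zero vanishes. Also $d=0$ in all that follows.

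For $j\le4$ the conditions on $h_0,\tilde h_1,\tilde h_2$ give $\ell=0$ and $\frac4{15}(j-13)c=0$. Hence
$$g_2=a-\tfrac r2+(j-4)a\xi+\tfrac16(j-4)(j-6)a\xi^2+\tfrac n2\xi^j+\sigma_2/2\xi .$$

\emph{Depth $1$.} We get $r=4a-n$ and $3g_3=8a-\frac n2-\frac{15}2a\xi$. The condition on $g_4$ gives $a=0$. So $r=-n=K$, and through depth $1$
\begin{equation}\label{depthone}
\alpha_1=1-\xi,\quad 2\alpha_2=\rho^2-K\rho(1+\xi),\quad 6\alpha_3=K\rho^3,\quad 2\gamma_0=K\rho .
\end{equation}
The higher $\alpha_k,\beta_k,\gamma_k,\eta_k$ vanish through that depth. From now on the variation is the difference of the two solutions.

\emph{Depth $2$.} Here $3g_3=\frac83a(1-\xi)$ and $h_1=\frac43a$. The condition on $h_2$ gives $a=0$. This is the assertion about $A$. What remains is $r=r_2$ and $g_2=-r_2/2$.

\emph{Depth $3$.} Put $\epsilon=Kr_2$. The products of the terms of depth $1$ in $\rho'$, $\mu$ and \eqref{depthone} with the variation of depth $2$ give
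$$\sigma_2=\epsilon\xi^2,\qquad \sigma_3=-\epsilon(\tfrac12+\xi),\qquad \sigma_4=\sigma_6=\tfrac12\epsilon .$$
We find $r=4a$ and
$$3g_3=-\tfrac12\epsilon+\tfrac12(3n-a)\xi-\tfrac32n\xi^2,\qquad h_1=3n-6n\xi .$$
The conditions on $g_4$ and $h_2$ give $a=3n+\epsilon$ and $36n=\epsilon$. Then $g_4=\frac14n(\xi-1)$ and $h_2=\frac{13}2n$, so the condition on $h_3$ is $\frac{27}4n=0$. Hence $Kr_2=0$ and the whole variation of depth $3$ vanishes. In particular $r_3=0$.

It remains to treat $K\neq0$. Then $r_2=0$, so the solutions agree through depth $3$.

\emph{Depth $4$.} We get $r_4=4a$, $g_1=a\xi^2$, $g_2=-a$ and $\tilde g_2=a$. The other functions vanish.

\emph{Depth $5$.} Put $\epsilon=Kr_4/4$. Recall that $A$ multiplies $2f=t^2+\frac23Kt^3+\cdots$ in $R$. The products of the terms of depths $1$ and $4$ give
\begin{gather*}
\sigma_1=-\tfrac16\epsilon\xi^4,\qquad \sigma_3=-\epsilon(4\xi+\tfrac12\xi^2),\qquad \sigma_4=\sigma_7=2\epsilon,\\
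\sigma_5=-\epsilon(2\xi+\tfrac14\xi^2),\qquad \sigma_6=\epsilon(2+\tfrac12\xi^2).
\end{gather*}
The condition on $\tilde h_2$ fixes $\ell$, and the one on $g_3$ gives $r=4a$. Then
\begin{align*}
g_2&=-a+a\xi+(2c-\tfrac a6-\tfrac\epsilon3)\xi^2-(3c-\tfrac\epsilon4)\xi^3+\tfrac32c\xi^4+\tfrac n2\xi^5,\\
h_0&=(a-2\epsilon)\xi+(3c-\tfrac\epsilon4)\xi^2-\tfrac{26}9c\xi^3+\tfrac{15}2n\xi^4,\\
h_1&=\tfrac43a+2c-\tfrac{11}6\epsilon-\tfrac83c\xi+(\tfrac83c+30n)\xi^2-40n\xi^3 .
\end{align*}
Also $3g_3=\sum s_i\xi^i$, with
\begin{gather*}
s_0=\tfrac13(8a+12c-14\epsilon),\qquad s_1=-7c-\tfrac a6-\tfrac{\epsilon}{12},\\
s_2=9c-\tfrac\epsilon4,\qquad s_3=\tfrac12(5n-9c).
\end{gather*}
The conditions on $g_4$ and $h_2$ are
$$14a+12c=17\epsilon,\qquad 98a+132c=131\epsilon .$$
So $a=\epsilon$, $c=\epsilon/4$ and $s_2=-s_1=2\epsilon$. Since $12g_4=2(s_1+s_2)+3s_3\xi+\cdots$, the condition on $g_5$ gives $s_3=0$, that is, $n=\frac9{20}\epsilon$. Finally, the condition on $h_3$ is
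$$0=60n+\tfrac13s_2+\tfrac34s_3=\tfrac{83}3\epsilon .$$
Therefore $Kr_4=0$.
\end{proof}

\end{document}
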